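# An elementary proof of the limit theorems for conditional cure models under insufficient follow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escobar-Bach and Van Keilegom proved a functional central limit theorem for the Beran estimator up to and including the endpoint of the censoring distribution. From it they derived Gaussian limits for extrapolated estimators of the tail index, the cure rate and the distribution function. We give a short proof of these results under weaker assumptions. The error of the Beran estimator is exactly the integral of a monotone function against a sum of independent random measures. Summation by parts then reduces consistency, tightness and linearization to one fourth-moment bound, which comes from a random walk. We also correct the printed covariance formulas and supply a missing sign condition.

## 1. Known results and what is new

The main results of Escobar-Bach and Van Keilegom [EV] are their Theorem 3.2, on the Beran process, and their Theorems 3.3–3.5, on the extrapolated estimators. All numbering refers to the arXiv version.

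Weak convergence of the estimator of Beran [B] on intervals inside the support goes back to Dabrowska [D]. Volgushev and Dette [VD, §3.3] give conditions for convergence on the maximal interval. I know three methods of proof.

1. **Asymptotic representation.** The proof in [EV], following [VV], passes to the cumulative hazard and bounds three remainders, using a concentration inequality and an oscillation modulus. It then applies a uniform-entropy central limit theorem. Bladt and Henningsen [BH] recently obtained fixed-design representations and rates on growing intervals, using U-statistic processes.
2. **Functional delta method.** One proves a functional central limit theorem for the weighted empirical processes, then differentiates the hazard map and the product integral [GJ]. For example, Bladt and Furrer [BF] combine the bracketing central limit theorem, the Skorokhod representation and the functional delta method. This is the shortest route I know in the literature, but it delegates both tightness and linearization to general theorems.
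3. **Counting-process martingales** [G, MU]. This route needs the compensator of each subject, stochastic integration and a martingale functional central limit theorem.

What is new here is a proof that needs none of this machinery. It uses no entropy or chaining, no exponential inequality, no Hadamard differentiability and no continuous-time martingale. The Nelson–Aalen estimator never appears. Beyond elementary calculus and probability, we quote three facts.

* **Doob's inequality.** Partial sums $\Sigma_l$ of independent centred variables satisfy $E\max_{l\le n}\Sigma_l^4\le(4/3)^4E\Sigma_n^4$.
* **Lindeberg's theorem, bounded case.** Sums of independent random vectors converge to $\mathcal N(0,Q)$ if their means tend to $0$, their covariances tend to $Q$, and the summands are bounded by constants tending to $0$.
* **The weak convergence criterion** [V, Theorem 18.14]. Processes $U_n$ converge weakly in $\ell^\infty(I)$ to a tight limit if their finite-dimensional laws converge and, for every $\varepsilon>0$, some finite partition $(I_j)$ of $I$ satisfies
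$$\limsup_n P^*\Big(\max_j\sup_{s,t\in I_j}|U_n(t)-U_n(s)|>\varepsilon\Big)\le\varepsilon .$$

The individual ingredients are classical, and we prove them where they are used. Identity (4) is the Duhamel identity [G, GJ]. The monotonicity of its integrand is a form of the usual factorization of the empirical survival function into two product-limit estimators. Lemma 2 uses symmetrization in the manner of Marcus and Zinn [MZ], and (7) is a Helly–Bray-type estimate. The simplification comes from applying summation by parts directly to the exact identity, so that one estimate does all the work.

## 2. Statements

Let $Y\in(-\infty,\infty]$ be a survival time and $C\in\mathbb R$ a censoring time. They are independent given a covariate $X\in\mathbb R^p$ with density $f$. We observe $n$ independent copies $(T_i,\delta_i,X_i)$ of $(T,\delta,X)$, where $T=Y\wedge C$ and $\delta=1\{Y\le C\}$. Write $P_z,E_z$ for probability and expectation given $X=z$, and put
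$$H(t|z)=P_z(T\le t),\qquad H^u(t|z)=P_z(T\le t,\delta=1).$$

Fix $x\in\mathbb R^p$ and $\tau\in\mathbb R$. Set $I=(-\infty,\tau]$ and
$$F(t)=P_x(Y\le t),\quad S=1-F,\quad R(t)=P_x(T\ge t),\quad N(t)=H^u(t|x).$$
We use the same letter for a measure and its distribution function. Let $K$ be the kernel, $h=h_n$ the bandwidth, and $m=nh^p$. We assume:

* **(C1)** $F$ is continuous on $I$, and $R(\tau)>0$.
* **(C2)** $f(x)>0$, and there are $c<\infty$ and $\eta\in(0,1]$ such that, for all $t$ and $z$,
$$|f(z)-f(x)|+|H(t|z)-H(t|x)|+|H^u(t|z)-H^u(t|x)|\le c|z-x|^\eta .$$
* **(C3)** $K$ is a bounded probability density with $\int|u|^\eta K(u)\,du<\infty$.
* **(C4)** $m\to\infty$ and $mh^{2\eta}\to0$.

Section 6 checks that the hypotheses of [EV] imply these, with $\tau$ the censoring endpoint.

On $I$, conditional independence gives $dN(t)=P_x(C\ge t)\,dF(t)$ and $R(t)=P_x(C\ge t)S(t)$. Thus
$$d\Lambda=\frac{dF}{S}=\frac{dN}{R},\qquad dV=\frac{dN}{R^2}$$
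define finite atomless measures on $I$. Put $\kappa=\int K^2/f(x)$ and
$$w_i=\frac{K((x-X_i)/h)}{mf(x)},\qquad N_n(t)=\sum_iw_i\delta_i1\{T_i\le t\},\qquad R_n(t)=\sum_iw_i1\{T_i\ge t\}.$$
The Beran estimator is $F_n=1-S_n$, where, with $0/0=0$,
$$S_n(t)=\prod_{s\le t}\Big(1-\frac{N_n(\{s\})}{R_n(s)}\Big).$$
A common factor in the weights cancels. This is why we may use the independent weights $w_i$ in place of weights normalized to sum to one.

**Theorem 1.** *Under (C1)–(C4),*
$$Z_n:=\sqrt m\,(F_n-F)\rightsquigarrow Z\quad\text{in }\ell^\infty(I),\qquad Z(t)=\sqrt\kappa\,S(t)\,W(V(t)),$$
*where $W$ is a standard Brownian motion. The limit is a continuous centred Gaussian process with covariance*
$$\Gamma(s,t)=\kappa S(s)S(t)V(s\wedge t).$$

To define the extrapolated estimators, fix $y_1,y_2\in(0,1)$. For $u=(u_0,u_1,u_2,u_3)$ put
$$b(u)=\frac{u_3-u_2}{u_2-u_0},\qquad \gamma(u)=-\frac{\log y_2}{\log b(u)},\qquad D(u)=\frac{u_0-u_1}{y_1^{-1/\gamma(u)}-1}.$$
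Let $\tau_n=\max_iT_i$ and $\hat\theta=\big(F_n(\tau_n),F_n(y_1\tau_n),F_n(y_2\tau_n),F_n(y_2^2\tau_n)\big)$. The estimators of [EV] are
$$\hat\gamma=\gamma(\hat\theta),\qquad \hat p=\hat\theta_0+D(\hat\theta),\qquad \hat F(t)=F_n(t\wedge\tau_n)+D(\hat\theta)\Big(1-\big[\tfrac t{\tau_n}\vee1\big]^{-1/\hat\gamma}\Big).$$
They may be given arbitrary values when these formulas are undefined.

Let $(t_0,t_1,t_2,t_3)=(\tau,y_1\tau,y_2\tau,y_2^2\tau)$ and $\theta=(F(t_i))_{i=0}^3$. Replacing $(F_n,\tau_n,\hat\theta)$ by $(F,\tau,\theta)$ gives the targets $\gamma_*,p_*,F_*$. In [EV] they are called $\gamma_{y_2,\tau_c}$, $p_{y_1,y_2,\tau_c}$ and $F_{y_1,y_2,\tau_c}$. They are defined when $\theta_2\ne\theta_0$ and $b(\theta)\notin\{0,1\}$. Finally, put
$$\ell_t=\log\big(\tfrac t\tau\vee1\big),\qquad \Phi_t(u)=D(u)\big(1-\exp(-\ell_t/\gamma(u))\big),\qquad e(t)=\nabla\Phi_t(\theta).$$

**Theorem 2.** *Assume (C1)–(C4), $\tau>0$, $T\le\tau$ almost surely, and that the targets are defined. If $\gamma_*>0$, let $\mathbb T=\mathbb R$. If $\gamma_*<0$, let $\mathbb T$ be any interval bounded above. With $\zeta=(Z(t_i))_{i=0}^3$,*
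$$\sqrt m\,\big(\hat\gamma-\gamma_*,\ \hat p-p_*,\ \hat F-F_*\big)\rightsquigarrow\big(\nabla\gamma(\theta)\cdot\zeta,\ \ \zeta_0+\nabla D(\theta)\cdot\zeta,\ \ \widetilde Z\big)$$
*in $\mathbb R^2\times\ell^\infty(\mathbb T)$, where $\widetilde Z(t)=Z(t\wedge\tau)+e(t)\cdot\zeta$. The limit is jointly centred Gaussian. The process $\widetilde Z$ is continuous, with covariance*
$$\Gamma(s\wedge\tau,t\wedge\tau)+\sum_{i=0}^3\big[e_i(s)\Gamma(t_i,t\wedge\tau)+e_i(t)\Gamma(t_i,s\wedge\tau)\big]+\sum_{i,j=0}^3e_i(s)e_j(t)\Gamma(t_i,t_j).\tag{1}$$

The gradients are written out in (9). Section 6 shows that the restriction on $\mathbb T$ for $\gamma_*<0$ cannot be removed.

## 3. Two inequalities

Intervals may be open, closed, half-open, unbounded or single points. For a finite signed measure $\mu$ and an interval $J$, put
$$\|\mu\|_J=\sup\{|\mu(J')|:\ J'\subset J\text{ an interval}\}.$$
It suffices to take intersections of $J$ with intervals having rational endpoints, so these suprema are measurable for the random measures below. Write $\operatorname{var}_Jg$ for the total variation of $g$ on $J$.

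**Lemma 1 (Abel's inequality).** *If $g$ has bounded variation on $J$, then*
$$\Big|\int_Jg\,d\mu\Big|\le\big(\sup_J|g|+\operatorname{var}_Jg\big)\|\mu\|_J .$$

*Proof.* Suppose $g$ takes the values $g_1,\dots,g_r$ on consecutive intervals $J_1,\dots,J_r$ partitioning $J$. Then
$$\int_Jg\,d\mu=g_1\mu(J)+\sum_{l=2}^r(g_l-g_{l-1})\,\mu(J_l\cup\dots\cup J_r),$$
which gives the bound. A general $g$ is a difference of bounded monotone functions. So $J$ splits into finitely many intervals on each of which $g$ oscillates by at most $\varepsilon$. Replace $g$ on each by one of its values there. This increases neither the supremum nor the variation. Let $\varepsilon\to0$. ∎

**Lemma 2.** *Let $(q_i,T_i)$, $i\le n$, be independent pairs of real random variables with $|q_i|\le\beta$. Put $\nu(B)=\sum_iq_i1\{T_i\in B\}$ and $v=\sum_iEq_i^2$. Then, for an absolute constant $c_0$,*
$$E\|\nu-E\nu\|_{\mathbb R}^4\le c_0(v^2+\beta^2v).$$

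*Proof.* Build $\nu'$ from an independent copy of the pairs. Let $\nu^\sigma(B)=\sum_i\sigma_iq_i1\{T_i\in B\}$, with independent fair signs $\sigma_i$. Exchanging the $i$th pair with its copy flips the sign of the $i$th term of $\nu-\nu'$ and preserves the joint law. Hence Jensen's inequality and the triangle inequality give
$$E\|\nu-E\nu\|_{\mathbb R}^4\le E\|\nu-\nu'\|_{\mathbb R}^4\le16\,E\|\nu^\sigma\|_{\mathbb R}^4 .$$

Condition on the pairs, and relabel them so that $T_1\le\dots\le T_n$. The $\nu^\sigma$-mass of any interval is then an increment of the random walk $\Sigma_l=\sum_{i\le l}\sigma_iq_i$. So $\|\nu^\sigma\|_{\mathbb R}\le2\max_l|\Sigma_l|$. By Doob's inequality and expansion of the fourth power,
$$E_\sigma\max_l\Sigma_l^4\le(4/3)^4E_\sigma\Sigma_n^4\le3(4/3)^4\Big(\sum_iq_i^2\Big)^2 .$$
Finally, $E(\sum_iq_i^2)^2\le v^2+\sum_iEq_i^4\le v^2+\beta^2v$. ∎

## 4. Proof of Theorem 1

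Constants $c$ may change from line to line but do not depend on $n$, $k$ or $\varepsilon$. The norm $\|\cdot\|_\infty$ is the supremum over $I$. Note that $0\le w_i\le c/m$.

**Step 1. Kernel averages.** Let $g=g(T,\delta)$, where $g(\cdot,0)$ and $g(\cdot,1)$ have supremum norm and variation at most $B$. Then
$$nE[w_1g(T_1,\delta_1)]=E_xg+O(Bh^\eta),\qquad nmE[w_1^2g(T_1,\delta_1)]=\kappa E_xg+O(Bh^\eta).\tag{2}$$

Indeed, taking differences and one-sided limits in (C2) gives
$$|P_z(T\in J,\delta=j)-P_x(T\in J,\delta=j)|\le c|z-x|^\eta$$
for all intervals $J$ and $j=0,1$. By Lemma 1 and (C2), $|f(z)E_zg-f(x)E_xg|\le cB|z-x|^\eta$. The two left sides in (2) equal
$$f(x)^{-r}\int K(u)^rf(x-hu)E_{x-hu}g\,du,\qquad r=1,2,$$
so (C3) gives (2).

In particular, (C4) implies $\sqrt m\,\|ER_n-R\|_\infty\to0$ and $\sqrt m\,\|EN_n-N\|_I\to0$.

**Step 2. The fourth-moment bound.** Define a signed measure on $I$ by
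$$dM_n=\sqrt m\,(dN_n-R_n\,d\Lambda)=\sqrt m\,d(N_n-N)-\sqrt m\,(R_n-R)\,d\Lambda .$$
For $k\ge1$, split $I$ into intervals $I_1,\dots,I_k$ of equal $\Lambda$-mass, and put $\omega_{n,k}=\max_j\|M_n\|_{I_j}$. We claim that
$$E\|R_n-R\|_\infty^4=O(m^{-2}),\qquad \limsup_nE\,\omega_{n,k}^4\le c/k.\tag{3}$$

Apply Lemma 2 twice, with $\beta=c/\sqrt m\to0$, using Step 1 for $v$ and for the bias. For $q_i=\sqrt m\,w_i$ we have $v\to\kappa$, which gives the first bound. For $q_i=\sqrt m\,w_i\delta_i1\{T_i\in I_j\}$ we have $v\to\kappa N(I_j)\le\kappa\Lambda(I)/k$, so
$$\limsup_nE\big(\sqrt m\,\|N_n-N\|_{I_j}\big)^4\le c/k^2 .$$
Since
$$\|M_n\|_{I_j}\le\sqrt m\,\|N_n-N\|_{I_j}+\sqrt m\,\|R_n-R\|_\infty\,\Lambda(I)/k,$$
we get $\limsup_nE\|M_n\|_{I_j}^4\le c/k^2$. Summing over $j$ proves (3).

**Step 3. An exact identity with a monotone integrand.** By (3), the event $\Omega_n=\{R_n(\tau)\ge R(\tau)/2\}$ has probability tending to one. The pathwise statements in Steps 3 and 4 are made on this event.

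We have $dS_n(s)=-S_n(s-)\,dN_n(s)/R_n(s)$ and $d(1/S)=d\Lambda/S$. Also, $S_n/S\to1$ at $-\infty$. The product rule therefore gives, for $t\in I$,
$$U_n(t):=\frac{Z_n(t)}{S(t)}=\sqrt m\Big(1-\frac{S_n(t)}{S(t)}\Big)=\int_{(-\infty,t]}\rho_n\,dM_n,\qquad \rho_n(s)=\frac{S_n(s-)}{S(s)R_n(s)}.\tag{4}$$

The function $\rho_n$ is nondecreasing. To see this, follow the step function $S_n(s-)/R_n(s)$ past an observation time $s<\tau$. Its numerator is multiplied by $1-N_n(\{s\})/R_n(s)$. Its denominator is multiplied by at most this factor, because every subject who dies leaves the risk set. So the ratio is nondecreasing, and so is $1/S$.

Thus $\rho_n$ and $\rho:=1/R$ are both nondecreasing on $I$, with values in $[0,A]$, where $A=2/(S(\tau)R(\tau))$.

**Step 4. Three applications of Abel's inequality.**

*Consistency.* Lemma 1 on $(-\infty,t]$ gives
$$\|U_n\|_\infty\le2A\,\omega_{n,1}=O_P(1).\tag{5}$$
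Hence $\|S_n-S\|_\infty\to0$ in probability. Together with (3) and the continuity of $S$, this gives $\|\rho_n-\rho\|_\infty\to0$ in probability.

*Tightness.* Lemma 1 on $(s,t]\subset I_j$ gives
$$\max_j\sup_{s,t\in I_j}|U_n(t)-U_n(s)|\le2A\,\omega_{n,k}.\tag{6}$$
By (3) and Markov's inequality, $U_n$ satisfies the partition condition of the weak convergence criterion.

*Linearization.* Put $L_n(t)=\int_{(-\infty,t]}\rho\,dM_n$. Apply Lemma 1 to $\rho_n-\rho$ on each $I_j\cap(-\infty,t]$ and add. By monotonicity the variations sum to at most $2A$, so
$$\|U_n-L_n\|_\infty\le\big(k\|\rho_n-\rho\|_\infty+2A\big)\,\omega_{n,k}.\tag{7}$$
For fixed $k$, the bracket is at most $3A$ with probability tending to one. By (3),
$$\limsup_nP(\|U_n-L_n\|_\infty>\varepsilon)\le c/(k\varepsilon^4).$$
Since $k$ is arbitrary, $\|U_n-L_n\|_\infty\to0$ in probability.

**Step 5. Finite-dimensional limits.** By the definition of $M_n$,
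$$L_n(t)=\sqrt m\sum_iw_i\,\xi_t(T_i,\delta_i),\qquad \xi_t(T,\delta)=\frac{\delta1\{T\le t\}}{R(T)}-V(T\wedge t).$$
Since $V$ is continuous and $R\,dV=d\Lambda$, Fubini's theorem gives $E_xV(T\wedge t)=\Lambda(t)$ and $E_xV(T\wedge t)^2=2\int_{-\infty}^tV\,d\Lambda$. Hence
$$E_x\xi_t=0,\qquad E_x\xi_t^2=V(t)-2\int_{-\infty}^tV\,d\Lambda+2\int_{-\infty}^tV\,d\Lambda=V(t).$$
For $s\le t$, the difference $\xi_t-\xi_s$ vanishes unless $T>s$, and in that case $\xi_s=-V(s)$. So
$$E_x\xi_s(\xi_t-\xi_s)=-V(s)E_x(\xi_t-\xi_s)=0,$$
which shows that $E_x\xi_s\xi_t=V(s\wedge t)$.

The functions $\xi_t$ and $\xi_s\xi_t$ have bounded variation in $T$, so (2) applies. It gives $EL_n(t)=O(\sqrt m\,h^\eta)\to0$ and
$$\operatorname{Cov}(L_n(s),L_n(t))=nmE[w_1^2(\xi_s\xi_t)(T_1,\delta_1)]-\tfrac1nEL_n(s)\,EL_n(t)\to\kappa V(s\wedge t).$$
The summands of $L_n$ are independent and bounded by $c/\sqrt m$. By Lindeberg's theorem, the finite-dimensional laws of $L_n$ converge to those of $\sqrt\kappa\,W\circ V$. By Step 4, so do those of $U_n$.

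With the tightness from (6), this yields $U_n\rightsquigarrow\sqrt\kappa\,W\circ V$ in $\ell^\infty(I)$. Multiplying by $S$ proves Theorem 1. ∎

## 5. Proof of Theorem 2

On $\Omega_n$ we have $R_n(\tau)>0$, so some $T_i\ge\tau$. Since all $T_i\le\tau$ almost surely, $\tau_n=\tau$ with probability tending to one, as is also observed in [EV]. On that event,
$$\sqrt m(\hat\theta-\theta)=\zeta_n:=(Z_n(t_i))_{i=0}^3,\qquad \hat F(t)=F_n(t\wedge\tau)+\Phi_t(\hat\theta).$$
Also $F_*(t)=F(t\wedge\tau)+\Phi_t(\theta)$, and $\zeta_n=O_P(1)$ by Theorem 1.

On a small closed ball around $\theta$, the functions $\gamma$, $1/\gamma$ and $D$ are smooth, and $\gamma$ has the sign of $\gamma_*$. Every partial derivative of $\Phi_t$ of order at most two is a linear combination of
$$1\quad\text{and}\quad \ell_t^{\,j}\exp(-\ell_t/\gamma(u)),\qquad j=0,1,2,$$
with coefficients that are bounded on the ball and do not depend on $t$. These functions are bounded uniformly over $u$ in the ball and $t\in\mathbb T$. If $\gamma_*>0$, this follows from exponential decay. Otherwise $\ell_t$ is bounded on $\mathbb T$.

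Taylor's formula in $\mathbb R^4$ now gives
$$\sup_{t\in\mathbb T}\big|\sqrt m(\hat F(t)-F_*(t))-Z_n(t\wedge\tau)-e(t)\cdot\zeta_n\big|=O_P(m^{-1/2}).\tag{8}$$
In the same way,
$$\sqrt m(\hat\gamma-\gamma_*)=\nabla\gamma(\theta)\cdot\zeta_n+o_P(1),\qquad \sqrt m(\hat p-p_*)=Z_n(\tau)+\nabla D(\theta)\cdot\zeta_n+o_P(1).$$
Up to $o_P(1)$, the triple is therefore a fixed bounded linear image of $Z_n$. Theorem 1 and the continuous mapping theorem give the stated limit. The process $\widetilde Z$ is continuous because $Z$ and $e$ are, and (1) follows by bilinearity. ∎

**The coefficients.** Write $b=b(\theta)$, $a=\theta_2-\theta_0$, $\lambda=y_1^{-1/\gamma_*}$ and
$$\phi=\frac{\log y_2}{b(\log b)^2},\qquad \psi=-\frac{\lambda\log y_1}{\gamma_*^2(\lambda-1)^2}.$$
The chain rule gives
$$\begin{aligned}
\nabla\gamma(\theta)&=\frac\phi a\,\big(b,\ 0,\ -(1+b),\ 1\big),\\
\nabla D(\theta)&=\frac{(1,-1,0,0)}{\lambda-1}+(\theta_0-\theta_1)\,\psi\,\nabla\gamma(\theta),\\
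e(t)&=\big(1-\exp(-\ell_t/\gamma_*)\big)\nabla D(\theta)-\frac{D(\theta)}{\gamma_*^2}\,\ell_t\exp(-\ell_t/\gamma_*)\,\nabla\gamma(\theta).
\end{aligned}\tag{9}$$
In particular, the limiting variance for $\hat p$ is $\sum_{i,j}d_id_j\Gamma(t_i,t_j)$, where $(d_0,\dots,d_3)=(1,0,0,0)+\nabla D(\theta)$.

## 6. Comparison with the statements in [EV]

**Their hypotheses imply ours.** Take $\tau=\tau_c(x)$, the right endpoint of the censoring distribution.

* Assumption $(\mathcal A)$ gives continuity of $F$ and $P_x(C=\tau)>0$. The standing heavy-tail assumption gives $S(\tau)>0$. So (C1) holds.
* Assumptions $(\mathcal H.1)$–$(\mathcal H.3)$ and $f(x)>0$ give (C2).
* Assumption $(\mathcal K)$ gives (C3), since $|u|^\eta\le1+|u|$.
* Their bandwidth conditions are $h\to0$, $m/|\log h|^3\to\infty$ and $mh^{2\eta}=O(h^q|\log h|)$ for some $q>0$. These give (C4).
* For Theorem 2, Assumption $(\mathcal T)$ gives $T\le\tau$ almost surely. Positivity of $\tau$ is implicit in [EV], since otherwise the ratio defining $\hat\gamma$ has denominator zero.

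Under $(\mathcal H.3)$, almost surely no uncensored time is tied with another observation. So their order-statistic formula for $F_n$ agrees with ours.

Theorem 1 therefore contains their Theorem 3.2. Theorem 2 contains their Theorems 3.3–3.5, with the corrections below, and adds joint convergence. We do not need Assumption $(\mathcal A')$, Hölder continuity in time, continuity of the censoring distribution below $\tau$, or a finite left endpoint for the time interval.

Their auxiliary Theorem 3.1, a representation with an explicit remainder rate, is bypassed. We neither use nor reprove that rate. The $o_P(m^{-1/2})$ remainder supplied by (7) is all that the limit theorems require.

**Corrections to the covariances.** The covariance in their Theorem 3.2 and the variance in their Theorem 3.3 agree with ours. The other two printed formulas contain slips.

* In Theorem 3.4, the second term of $d_0$ lacks a factor $b/a$, and the factor $1-1/a$ in $d_2$ should be $-(1+b)$. The expansion in their proof agrees with (9).
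* In Theorem 3.5, the first term of (1) is missing. Without it the variance would vanish for all $t\le\tau$, contradicting their Theorem 3.2. In addition, $e_1$ and $e_3$ need the opposite sign, the factor $1-b$ in $e_2$ should be $1+b$, and $p,y$ should read $p_*,y_1$.

**The sign condition.** Their Theorem 3.5 asserts uniform convergence on a right half-line without assuming $\gamma_*>0$. In that generality the assertion is false.

Take $X$ standard normal and $X,Y,C$ independent. Let $C$ equal $1$ with probability $1/2$ and be uniform on $[0,1]$ otherwise. Let
$$F(t)=\frac t4\quad(0\le t\le1),\qquad F(t)=\frac12-\frac1{4t}\quad(t\ge1).$$
With any admissible kernel and bandwidth, all hypotheses of [EV] hold, with $\tau=1$ and true tail index $1$. But $b(\theta)=y_2$, so $\gamma_*=-1$ and $F_*(t)=t/4$ for all $t\ge0$. Hence $\hat F-F_*$ is unbounded on $[1,\infty)$ unless $\hat\gamma=-1$.

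The limit $\nabla\gamma(\theta)\cdot\zeta$ is a nondegenerate normal variable. Indeed, it gives a nonzero coefficient to the increment $W(V(1))-W(V(y_2))$, which has positive variance and is independent of the remaining terms. So $P(\hat\gamma=-1)\to0$. With probability tending to one, $\hat F-F_*$ does not even belong to $\ell^\infty[1,\infty)$.
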